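\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rel}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title[Nearly-parallel $G_2$-structures on spheres]{Homotopy Classes of Nearly-Parallel $G_2$-Structures on the Standard and Exotic $7$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the invariants $\bar\nu$ and $\xi$ of the nearly-parallel $G_2$-structures on Sasaki--Einstein links of hypersurface singularities, and apply the result to the $28$ oriented homotopy $7$-spheres. On each of them the deformation classes of $G_2$-structures are indexed by $\Z$. We prove that the classes containing a nearly-parallel structure have positive lower density and meet every arithmetic progression. Every even integer, and all but finitely many odd ones, is a difference of two such classes. Moreover, there is no bound on the number of path components of the moduli space of nearly-parallel structures that lie in one class.
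\end{abstract}

\maketitle

\section{Introduction and main results}

Crowley and Nordstr\"om \cite{CN} showed that two $G_2$-structures on a closed connected spin $7$-manifold $M$ have an affine difference $D(\varphi,\varphi')\in\Z$. After a choice of base point, it identifies the set $\pi_0\mathcal G_2(M)$ of homotopy classes with $\Z$. If $p_1(M)$ is torsion, their invariant $\xi$ separates these classes even modulo spin diffeomorphisms. The invariant $\bar\nu$ of Crowley, Goette and Nordstr\"om \cite{CGN} gives an additional obstruction to deformations that keep the scalar curvature positive.

Aleshin \cite{Al} proved that the homogeneous nearly-parallel structures on the Aloff--Wallach space $N_{k,l}$ have $\bar\nu=0$ and $\xi=\frac32kl(k+l)$. From the diffeomorphic pairs of Aloff--Wallach spaces found by Kreck and Stolz, he obtained manifolds on which two different classes contain nearly-parallel structures. In these examples $D$ is a very large multiple of $72$, and he asked how close two such classes can be. (The round $S^7$ and its mirror image give one instance of $D=1$, see \cite[Example 1.14]{CN}.)

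The subject of this paper is the whole set
\[
\mathcal N(M)=\{[\varphi] : \varphi\text{ is nearly-parallel}\}\subset\pi_0\mathcal G_2(M)\cong\Z .
\]
In place of homogeneous spaces we use links of singularities, whose invariants are as follows.

\begin{thm}[The invariants of a link]\label{thm:link}
Let $f$ be a weighted homogeneous polynomial on $\C^5$ with an isolated singularity, and suppose that its link is Sasaki--Einstein in the sense of Definition \ref{def:adm}. Let $\mu$ be the Milnor number and $\sigma$ the signature of the Milnor fibre. Then the induced nearly-parallel structure $\varphi_f$ has
\[
\bar\nu(\varphi_f)=1+\mu-3\sigma,\qquad \xi(\varphi_f)=7(1+\mu)-\frac{45}{2}\sigma .
\]
\end{thm}

The main result replaces two classes by a positive proportion of all classes, on the standard sphere as well as on every exotic one.

\begin{thm}\label{thm:main}
Let $\Sigma$ be an oriented homotopy $7$-sphere.
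\begin{enumerate}
\item The set $\mathcal N(\Sigma)\subset\Z$ contains two infinite arithmetic progressions, with differences $10512$ and $-10512$. In particular, it has positive lower density.
\item For every $n\geq1$, the set $\mathcal N(\Sigma)$ contains infinitely many elements of every residue class modulo $n$.
\item Every even integer is the difference $D$ of infinitely many pairs of elements of $\mathcal N(\Sigma)$. All but finitely many odd integers are also differences of elements of $\mathcal N(\Sigma)$.
\item For every $n\geq 1$, infinitely many homotopy classes each contain $n$ nearly-parallel $G_2$-structures with pairwise different values of $\bar\nu$.
\end{enumerate}
\end{thm}

Part (2) says that the nearly-parallel equation imposes no congruence on the homotopy class. Part (4) is a nearly-parallel counterpart, with any number of components, of the examples in \cite{CGN} of homotopic torsion-free structures in different components of the moduli space.

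\begin{cor}\label{cor:main}
On every oriented homotopy $7$-sphere, each of the $24$ possible values of $\nu$ is taken by infinitely many nearly-parallel $G_2$-structures, no two of which are deformation equivalent. The number of path components of the moduli space of nearly-parallel structures lying in one deformation class is unbounded.
\end{cor}

\begin{ex}
For $i\ge0$ the link of
\[
f=z_1^2+z_2^3+z_3^7+z_4^{42}z_5+z_5^{295+588i}
\]
is the standard sphere and is Sasaki--Einstein. If $\varphi_{rd}$ is the round structure, then $D(\varphi_f,\varphi_{rd})=5544+10512i$, while $\bar\nu(\varphi_f)=-671-336i$.
\end{ex}

Sasaki--Einstein metrics on all homotopy $7$-spheres were found by Boyer, Galicki and Koll\'ar \cite{BGK}. Liu, Sano and Tasin \cite{LST} constructed infinitely many families of them, distinguished by volume. We use their existence theorem for Brieskorn--Pham links. We also use their idea of increasing several exponents together, so that the signature varies quasi-polynomially. The Milnor fibre was used as a $Spin(7)$-coboundary by Calvo-Andrade, Rodr\'iguez D\'iaz and S\'a Earp \cite{CRS}, who computed $\nu$ for Calabi--Yau links. The mere infinitude of $\mathcal N(S^7)$ can be obtained by applying their method to the examples of \cite{LST}. Theorem \ref{thm:main} needs control of the exact values of $\xi$, and parts (1) and (3) rest on a family that is not of Brieskorn--Pham type. Recently Zhou \cite{Zh} announced infinitely many proper nearly-parallel structures on certain connected sums of $S^2\times S^5$ and $S^3\times S^4$; that statement concerns isometry classes.

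\begin{remark}\label{rm:sharp}
As in \cite{Al}, we allow either sign of $\lambda$ in the equation $d\varphi=\lambda{*}\varphi$. The structures $\varphi_f$ have $\lambda>0$, and two of them on the same homotopy sphere always have even difference, by \eqref{eq:cong}. So the first assertion of (3), which is proved using only these structures, is optimal for them. The classes of the other parity come from the structures $-\varphi_f$. We do not decide whether \emph{every} class on $S^7$ contains a nearly-parallel structure. Also, our examples are Sasaki--Einstein, hence not proper.
\end{remark}

Section \ref{sect2} recalls the invariants and computes $\bar\nu$ at the end of an asymptotically conical $Spin(7)$-manifold. Section \ref{sect3} proves Theorem \ref{thm:link} and provides the Einstein metrics. In Section \ref{sect4} we evaluate the invariants on three families of links and prove Theorem \ref{thm:main}. A lattice point count is left to Appendix \ref{appx}.

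\section{\texorpdfstring{Invariants of $G_2$-structures}{Invariants of G2-structures}}\label{sect2}

\subsection{\texorpdfstring{The $\nu$, $\bar\nu$ and $\xi$ invariants}{The nu and xi invariants}}

A $G_2$-structure $\varphi$ is \emph{nearly-parallel} if $d\varphi=\lambda{*}\varphi$ for a constant $\lambda\ne0$. Its metric is then Einstein with positive scalar curvature. The form $-\varphi$ induces the opposite orientation and is nearly-parallel with constant $-\lambda$. We have $\lambda=4$ exactly when the $Spin(7)$-structure $r^3dr\wedge\varphi+r^4{*}\varphi$ on the cone is torsion-free.

We use the following facts from \cite[Section 1]{CN}. Suppose that $p_1(M)$ is torsion, and let $W$ be a compact $8$-manifold with a $Spin(7)$-structure inducing $\varphi$ on $\partial W=M$. Put $p_W=p_1(W)/2$. Then
\begin{equation}\label{eq:xi}
\begin{split}
\nu(\varphi)&=\chi(W)-3\sigma(W)\mod 48,\\
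\xi(\varphi)&=7\chi(W)+\tfrac32p_W^2-\tfrac{45}2\sigma(W).
\end{split}
\end{equation}
Both are invariant under \emph{deformation equivalence}, that is, under homotopies and spin diffeomorphisms. Both change sign when $\varphi$ is replaced by $-\varphi$. For two structures on the same spin manifold,
\begin{equation}\label{eq:D}
\xi(\varphi')-\xi(\varphi)=14D(\varphi,\varphi'),\qquad
\nu(\varphi')-\nu(\varphi)\equiv2D(\varphi,\varphi')\mod 48.
\end{equation}

The integer $\bar\nu(\varphi)$ is defined in \cite[Definition 1.6]{CGN} in terms of $\eta$ invariants. It is preserved by spin diffeomorphisms and by homotopies through $G_2$-structures of positive scalar curvature. Suppose that $g_\varphi$ has positive scalar curvature, and give $W$ any metric equal to $dt^2+g_\varphi$ near the boundary. The proof of \cite[Theorem 1.2]{CGN} shows that
\begin{equation}\label{eq:nubar}
\bar\nu(\varphi)=\chi(W)-3\sigma(W)+48\ind D_W^+,
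\end{equation}
where $\ind D_W^+$ is the Atiyah--Patodi--Singer index of the Dirac operator.

\subsection{Asymptotically conical coboundaries}

Let $d\varphi=4{*}\varphi$. A complete manifold $W$ with a torsion-free $Spin(7)$-structure is \emph{asymptotically conical with link} $(M,\varphi)$ if, outside a compact set, it can be identified with the cone over $M$ so that the two $4$-forms differ by $O(r^{-\epsilon})$ for some $\epsilon>0$. Here $O(r^a)$ means that the $k$th covariant derivative has norm at most $C_kr^{a-k}$, for all $k\geq0$.

\begin{prop}\label{prop:AC}
In this situation $\bar\nu(\varphi)=\chi(W)-3\sigma(W)$.
\end{prop}

\begin{proof}
Truncating $W$ at a large radius gives a $Spin(7)$-coboundary of a structure homotopic to $\varphi$. After adding a collar, it is a coboundary of $\varphi$. Following Kreck and Stolz \cite{KS}, we show that the index in \eqref{eq:nubar} vanishes by extending $dt^2+g_\varphi$ to a metric of positive scalar curvature.

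We may assume $\epsilon<1$. Let $g$ be the Ricci-flat metric of $W$, and let $\Delta=\operatorname{div}\operatorname{grad}$. Choose positive smooth functions $\rho$ and $k$ that equal $r$ and $9r^{-5}$ outside a compact set. On the cone $\Delta r^{-3}=-9r^{-5}$, so $\Delta\rho^{-3}+k=O(r^{-5-\epsilon})$. For $-6<a<0$, every function of order $O(r^{a-2})$ is the Laplacian of one of order $O(r^a)$ \cite[Section 2.2]{CH}. Hence there is a function
\[
u=\rho^{-3}+O(r^{-3-\epsilon})\quad\text{with}\quad\Delta u=-k .
\]
The maximum principle gives $u>0$. The metric $u^{2/3}g$ has scalar curvature $\frac{14}{3}u^{-5/3}k>0$. As $t=\log r\to\infty$, it converges with all derivatives to $dt^2+g_\varphi$, whose scalar curvature is $42$. We can therefore make it exactly cylindrical for large $t$ while keeping the scalar curvature positive. The Lichnerowicz formula now gives $\ind D_W^+=0$.
\end{proof}

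\begin{ex}
Calabi's metric on $T^*\C P^2$ has link $N_{1,1}$. Here $\chi=3$, $\sigma=1$ and $p_W^2=3$. We get $\bar\nu=0$ and $\xi=3$, in agreement with \cite{Al}.
\end{ex}

\section{Links of hypersurface singularities}\label{sect3}

\subsection{\texorpdfstring{Nearly-parallel $G_2$-structures on links}{Nearly-parallel G2-structures on links}}

Let $f$ be a polynomial on $\C^5$ with an isolated singularity at $0$. Assume that it has degree $1$ for positive rational weights $w_1,\dots,w_5$, and let $\delta_t$, $t>0$, be the corresponding weighted scaling. Put $Y=f^{-1}(0)$ and $F=f^{-1}(1)$. By \cite{Mi}, the link $M_f$ of $Y$ is $2$-connected, and the Milnor fibre $F$ is parallelisable and homotopy equivalent to a wedge of $\mu$ four-spheres. We give $F$ its complex orientation and $M_f$ the boundary orientation.

\begin{definition}\label{def:adm}
The link $M_f$ is \emph{Sasaki--Einstein} if $Y\setminus0$ has a Ricci-flat K\"ahler cone metric whose dilations are the maps $\delta_t$.
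\end{definition}

Since $M_f$ is simply connected, such a cone has a parallel $SU(4)$-structure $(\omega_0,\Omega_0)$. The form $\frac12\omega_0^2+\Rel\Omega_0$ is a conical torsion-free $Spin(7)$-structure. We let $\varphi_f$ be the nearly-parallel structure that it induces on $M_f$.

\begin{proof}[Proof of Theorem \ref{thm:link}]
Let $\Omega=dz_1\wedge\dots\wedge dz_5/df$ be the residue form on the fibres of $f$. The ratio $\Omega_0/\Omega$ is a homogeneous holomorphic function without zeros on $Y\setminus0$. As $Y$ is normal, this function and its inverse extend over $0$, so it is constant. We rescale $\Omega$ to make it equal to $1$.

Choose a real vector field $U$ on $\C^5\setminus0$ with $df(U)=1$ and $\delta_t^*U=t^{-1}U$. It suffices to choose $U$ along the unit sphere, where $df\neq0$. The flow $\Phi$ of $U$ satisfies
\[
\delta_t^{-1}\circ\Phi_1\circ\delta_t=\Phi_{1/t}.
\]
It follows that $\Phi_1$ identifies $Y$ with $F$ outside compact sets. On a fixed annulus in $Y$, the form $\Phi_{1/t}^*\Omega-\Omega_0$ and its derivatives are bounded by constant multiples of $1/t$. By homogeneity, $\Phi_1^*\Omega-\Omega_0=O(r^{-\epsilon})$ for some $\epsilon>0$.

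Moreover, the affine variety $F$ has an exact K\"ahler form. Under these hypotheses Conlon and Hein \cite[Theorem 2.4]{CH} construct a Calabi--Yau metric $\omega$ on $F$ with $\Phi_1^*\omega-\omega_0=O(r^{-\epsilon})$, after decreasing $\epsilon$ if necessary. So $(F,\frac12\omega^2+\Rel\Omega)$ is asymptotically conical with link $(M_f,\varphi_f)$. Since $\chi(F)=1+\mu$ and $p_F=0$, the theorem follows from Proposition \ref{prop:AC} and \eqref{eq:xi}.
\end{proof}

\subsection{Diffeomorphism types of links}

The \emph{spectrum} of $f$ is the multiset of $\mu$ rational numbers $\alpha$ defined by
\begin{equation}\label{eq:spec}
\sum_\alpha T^\alpha=\prod_i\frac{T^{w_i}-T}{1-T^{w_i}}.
\end{equation}
It is symmetric under $\alpha\mapsto5-\alpha$, and the numbers $e^{2\pi i\alpha}$ are the eigenvalues of the monodromy. The link is a homotopy sphere exactly when the characteristic polynomial of the monodromy takes the value $\pm1$ at $1$ \cite[Theorem 8.5]{Mi}. In that case no $\alpha$ is an integer, and Steenbrink's formula \cite{St} reads $\sigma=\sum_\alpha(-1)^{\lfloor\alpha\rfloor}$. All our examples have $\sum w_i>1$. Their spectra therefore lie in $(1,4)$, and
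\begin{equation}\label{eq:sig}
\sigma=\mu-4\,\#\{\alpha<2\}.
\end{equation}

For $j\in\Z$, let $\Sigma_j$ be the oriented homotopy $7$-sphere that bounds a parallelisable manifold of signature $8j$. It depends only on $j$ modulo $28$, every oriented homotopy $7$-sphere is of this form, and $-\Sigma_j=\Sigma_{-j}$ \cite{KM}.

If $M_f$ is a homotopy sphere, then $8\mid\sigma$ and $M_f\cong\Sigma_{\sigma/8}$. The symmetry of the spectrum pairs off the numbers $\alpha$ with $\lfloor\alpha\rfloor$ odd, so $\mu\equiv\sigma\equiv0\bmod4$. Thus, when $M_f\cong\Sigma_j$, the integer $\xi=7+7\mu-180(\sigma/8)$ satisfies
\begin{equation}\label{eq:cong}
\xi\equiv3\mod4,\qquad\xi\equiv2j\mod7 .
\end{equation}

\subsection{Existence of Sasaki--Einstein metrics}

We write $(a_1,\dots,a_5)$ for the polynomial $\sum z_i^{a_i}$, where $a_i\geq2$. Its Milnor number is $\prod(a_i-1)$. Its link is a homotopy sphere if two of the exponents are each coprime to all the others \cite{Br}.

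\begin{theorem}[{\cite[Theorem 1.4]{LST}}]\label{thm:LST}
The link of $(a_1,\dots,a_5)$ is Sasaki--Einstein if
\[
1<\sum_i\frac1{a_i}<1+\frac4{\max_i a_i}.
\]
\end{theorem}

We also need a family in which only one exponent grows:
\[
f_m=z_1^2+z_2^3+z_3^7+z_4^{42}z_5+z_5^m,\qquad
(w_i)=\Bigl(\frac12,\frac13,\frac17,\frac{m-1}{42m},\frac1m\Bigr).
\]

\begin{lemma}\label{lem:SE}
For $m\ge43$ the link of $f_m$ is Sasaki--Einstein.
\end{lemma}

\begin{proof}
Let $X=(Y\setminus0)/\C^*$, with orbifold branch divisor $\Delta_X$. It suffices to show that $(X,\Delta_X)$ is a K-polystable log Fano pair, see \cite{CS} and \cite[Section 2.3]{LST}. As in \cite{LST}, we pass to a finite quotient.

The functions $u_1=z_1^2$, $u_2=z_2^3$, $u_3=z_3^7$ make $Y$ a Galois cover of
\[
V=\{u_1+u_2+u_3+z_4^{42}z_5+z_5^m=0\}\cong\C^4 .
\]
Any two of the $u_i$, together with $z_4$ and $z_5$, are coordinates on $V$. Let $P=(V\setminus0)/\C^*$, with branch divisor $\Delta_P$. Let $H_1,\dots,H_5$ be the $\Q$-divisors on $P$ that pull back to the divisors of $u_1,u_2,u_3,z_4,z_5$. They are $\Q$-linearly equivalent to $H,H,H,w_4H,w_5H$ for an ample class $H$. Put
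\[
\Delta=\Delta_P+\sum_{i=1}^3(1-w_i)H_i,\qquad w=\frac1m .
\]
The Galois cover $(X,\Delta_X)\to(P,\Delta)$ is crepant, and
\[
-K_P-\Delta\sim_\Q\Bigl(\sum_{i=1}^5w_i-1\Bigr)H=\frac{41}{42}wH .
\]
The curve $z_4^{42}z_5+z_5^m=0$ is smooth away from $0$, so $u_1u_2u_3=0$ is a normal crossing divisor in $V\setminus0$. Hence $(P,\Delta)$ is log Fano and $(P,\Delta_P+H_1+H_2+H_3)$ is log canonical. K-polystability passes to crepant Galois covers \cite[Theorem 1.2]{LZ}, so it remains to prove that $(P,\Delta)$ is K-stable.

We use the valuative criterion of Fujita and Li \cite{Fu,Li}; see also \cite{Xu}. A log Fano pair is K-semistable if and only if, for every divisorial valuation, the log discrepancy is at least the expected vanishing order of the log anticanonical class. It is K-stable if the inequality is always strict.

Let $v$ be a divisorial valuation over $P$. Write $A$ for its log discrepancy with respect to $(P,\Delta_P)$, $S$ for the expected vanishing order of $H$, and $v_i=v(H_i)$. Log canonicity gives
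\[
b:=A-v_1-v_2-v_3\ge0 .
\]
Let $\{i,j,k\}=\{1,2,3\}$ with $v_k\le v_i,v_j$. Since $m\geq43$, we have $w_4\geq w$. In the coordinates $u_i,u_j,z_4,z_5$, the boundary
\[
\Delta'=\Delta_P+(1-w)(H_i+H_j)+(1-w/w_4)H_4
\]
is toric, and
\[
-K_P-\Delta'\sim_\Q wH_i+wH_j+(w/w_4)H_4+H_5 .
\]
Each of the four summands is equivalent to $wH$. This means that the origin is the barycentre of the moment simplex, so $(P,\Delta')$ is K-semistable \cite{BB,Be}. Therefore
\begin{align*}
4wS&\le A-(1-w)(v_i+v_j)\\
&=b+w(v_i-v_k)+w(v_j-v_k)+(1+2w)v_k .
\end{align*}
On the other hand, the log discrepancy of $v$ with respect to $(P,\Delta)$ is
\[
b+w_i(v_i-v_k)+w_j(v_j-v_k)+\frac{41}{42}v_k .
\]
Comparing term by term, this is at least half of the preceding bound. So it is at least $2wS>\frac{41}{42}wS$, as required.
\end{proof}

\section{Computations of the invariants}\label{sect4}

Let $\Xi_j\subset\Z$ be the set of values $\xi(\varphi_f)$, taken over all Sasaki--Einstein links $M_f$ that are diffeomorphic to $\Sigma_j$ as oriented manifolds.

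\subsection{An arithmetic progression}

\begin{lemma}\label{lem:count}
Let $n\geq1$, and let $m=42n+1$ or $m=42n+7$. Then the link of $f_m$ is a homotopy sphere with the following invariants:
\[
\begin{array}{c|c|c|c|c}
m&\mu&\sigma/8&\bar\nu&\xi\\ \hline
42n+1&20664n+504&862n+42&-24n-503&-10512n-4025\\
42n+7&20664n+3456&862n+163&-24n-455&-10512n-5141
\end{array}
\]
\end{lemma}

The proof is in Appendix \ref{appx}.

\begin{prop}\label{prop:AP}
For every $j$ there is an integer $x_j$ such that $x_j-14\cdot10512\,i\in\Xi_j$ for all $i\ge0$.
\end{prop}

\begin{proof}
We have $\gcd(862,28)=2$. So $\sigma/8$ runs through all even residues modulo $28$ in the first row of the table, and through all odd residues in the second. Replacing $n$ by $n+14$ keeps this residue and lowers $\xi$ by $14\cdot10512$. The links are Sasaki--Einstein by Lemma \ref{lem:SE}.
\end{proof}

\subsection{Signatures and Dedekind sums}

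Let $s(x,y)$ be the classical Dedekind sum, where $x,y$ are coprime and $y>0$. It is odd in $x$, and as a function of $x$ it has period $y$. For pairwise coprime $p,q,r>1$, let $\tau(p,q,r)$ be the signature of the Milnor fibre of $(2,2,p,q,r)$. This is minus the signature for the surface singularity with exponents $p,q,r$, so by \cite{HZ,NW}
\begin{equation}\label{eq:tau}
\begin{split}
\tau(p,q,r)={}&1+\frac{pqr}3-\frac13\Bigl(\frac{pq}r+\frac{qr}p+\frac{rp}q+\frac1{pqr}\Bigr)\\
&+4\bigl(s(qr,p)+s(rp,q)+s(pq,r)\bigr).
\end{split}
\end{equation}
For instance, $\tau(2,3,5)=8$.

\begin{lemma}\label{lem:line}
Let $(x,y)$ and $(c,d)$ be pairs of coprime integers with $y,d>0$ and $e=xd-yc\ne0$. Let $n$ run through the non-negative multiples of $e$. Then $x+nc$ and $y+nd$ are coprime, and
\[
s(x+nc,y+nd)-\frac{(y+nd)^2+d^2+e^2}{12\,d\,e\,(y+nd)}
\]
does not depend on $n$.
\end{lemma}

\begin{proof}
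Replacing $(x,y)$ by $(x+nc,y+nd)$ does not change $e$. So a common divisor of the new pair divides $e$, hence $n$, hence $x$ and $y$. After changing the signs of $x$ and $c$, we may assume $e>0$. Choose integers $j,k$ with $dk-cj=1$. The three-term relation for Dedekind sums \cite{Gi}, which is a form of the composition law in \cite[Chapter 4]{RG}, states that
\[
s(x,y)=s(c,d)+s(xj-yk,e)+\frac{y^2+d^2+e^2}{12dey}-\frac14 .
\]
Our replacement changes $xj-yk$ by $-n$, which is a multiple of $e$.
\end{proof}

Apply the lemma to $(x,y)=(pq,r)$ and $(c,d)=(0,1)$. When $r$ varies in a residue class modulo $pq$, the sums $s(qr,p)$ and $s(rp,q)$ are constant, and the terms of \eqref{eq:tau} in $1/r$ cancel. We recover the classical formula
\begin{equation}\label{eq:shift}
\tau(p,q,r+pq)=\tau(p,q,r)+\frac{(p^2-1)(q^2-1)}3 .
\end{equation}

\subsection{Residue classes}

The congruences \eqref{eq:cong} turn out to be the only ones satisfied by $\Xi_j$.

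\begin{prop}\label{prop:dense}
Let $x\equiv3\bmod4$, $x\equiv2j\bmod7$ and $N\geq1$. Then the elements of $\Xi_j$ congruent to $x$ modulo $N$ are unbounded below.
\end{prop}

\begin{proof}
We may assume that $336\mid N$. For pairwise coprime $p,q,r>1$, put
\[
\mu=(p-1)(q-1)(r-1),\qquad\tau=\tau(p,q,r),\qquad\xi=7+7\mu-180(\tau/8).
\]

\emph{Step 1.} We find a triple with $\xi\equiv x\bmod N$ and $\tau/8\equiv j\bmod28$, without yet asking for an Einstein metric. By the Chinese remainder theorem, there are coprime $p,q>1$ with
\[
(p,q)\equiv\begin{cases}
(0,3)&\bmod\ 16,\\
(2,2)&\bmod\ 3,\\
(2,3)&\bmod\ \ell\quad\text{for all primes }\ell\ge5\text{ dividing }N.
\end{cases}
\]
Then $7\mu\equiv2(r-1)\bmod16$. As $x-7+180j$ is divisible by $4$, the condition
\begin{equation}\label{eq:mu16}
7\mu\equiv x-7+180j\mod16
\end{equation}
prescribes an odd residue of $r$ modulo $8$. Choose $r>1$ with this residue and coprime to $pq$.

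Replacing $r$ by $r+pq$ preserves \eqref{eq:mu16}. By \eqref{eq:shift}, it changes $\xi$ by
\begin{align*}
\theta&=7pq(p-1)(q-1)-\tfrac{15}2(p^2-1)(q^2-1)\\
&=-(p-1)\cdot\frac{q-1}2\cdot(pq+15p+15q+15).
\end{align*}
The first two factors are odd, and the third is $12$ modulo $16$. None of them is divisible by $3$. Modulo each remaining prime divisor of $N$, we have $\theta\equiv-96\not\equiv0$. Hence $\gcd(\theta,N)=4$. Since $\xi\equiv3\equiv x\bmod4$, repeating the replacement gives $\xi\equiv x\bmod N$.

Reducing this congruence modulo $7$ gives $\tau/8\equiv j\bmod7$. Reducing it modulo $16$ and using \eqref{eq:mu16} gives $\tau/8\equiv j\bmod4$.

\emph{Step 2.} We move the triple into the range of Theorem \ref{thm:LST}. Consider $(p+n,q+n,r+n)$, where $n\ge0$ is a multiple of $(p-q)(q-r)(r-p)$. These triples are pairwise coprime. We have
\[
s\bigl((q+n)(r+n),p+n\bigr)=s\bigl((q-p)(r-p),p+n\bigr).
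\]
By Lemma \ref{lem:line} with $(c,d)=(0,1)$, this is a rational function of $n$ of linear growth. The same holds for the other two Dedekind sums.

So $\tau(p+n,q+n,r+n)$ is given, for all these $n$ including $0$, by one rational function with rational coefficients. Its values are integers, so it is a polynomial, and by \eqref{eq:tau} its leading term is $n^3/3$. For all sufficiently divisible $n$, the values of $\mu$ and $\tau$ therefore agree modulo $2N$ with their values at $n=0$. As $224\mid2N$, the link of $(2,2,p+n,q+n,r+n)$ is then $\Sigma_j$, and $\xi\equiv x\bmod N$.

For large $n$ this link is Sasaki--Einstein by Theorem \ref{thm:LST}, and $\xi$ is its invariant by Theorem \ref{thm:link}. Finally, $\xi$ has leading term $(7-\frac{15}2)n^3$, so it tends to $-\infty$.
\end{proof}

\subsection{Many structures in one homotopy class}

We now use the polynomials $(3,3,3,p,q)$, where $3,p,q$ are pairwise coprime and $1<p<q$. Their links are homotopy spheres. By Theorem \ref{thm:LST}, they are Sasaki--Einstein if $q<3p$.

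Put $\mu_0=(p-1)(q-1)$, and let $h_\beta$ be the number of pairs of integers $i,k\ge1$ with $i/p+k/q<\beta$. Then $h_1=\mu_0/2$. The spectrum of $z_1^3+z_2^3+z_3^3$ consists of $1$, $2$, and three copies each of $\frac43$ and $\frac53$. That of $z_1^2+z_2^2+z_3^3$ consists of $\frac43$ and $\frac53$. So $\mu=8\mu_0$, and \eqref{eq:sig} gives
\[
\sigma=8\mu_0-4(h_1+3h_{2/3}+3h_{1/3})=3\tau(3,p,q).
\]
Define $\Psi(p,q)=\tau(3,p,q)-\frac89pq$. The expressions in Theorem \ref{thm:link} become
\begin{equation}\label{eq:333}
\begin{split}
\bar\nu&=9-8(p+q)-9\Psi(p,q),\\
\xi&=847-4(p+14)(q+14)-\tfrac{135}2\Psi(p,q).
\end{split}
\end{equation}
Since $16\mid\mu$, we have $\xi\equiv7-180(\sigma/8)\bmod112$. In this family, the residue of $\xi$ modulo $112$ therefore determines the oriented diffeomorphism type.

\begin{lemma}\label{lem:Psi}
Let $a,b$ be positive integers prime to $3$, with $e=bp-aq\ne0$. If $n\ge0$ is a multiple of $3e$, then $3$, $p+na$, $q+nb$ are pairwise coprime and
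\[
\Psi(p+na,q+nb)=\Psi(p,q).
\]
\end{lemma}

\begin{proof}
Dividing $a,b,e$ by $\gcd(a,b)$, and multiplying $n$ by it, we may assume that $a$ and $b$ are coprime. Write $p_n=p+na$ and $q_n=q+nb$. Apply Lemma \ref{lem:line} to the pairs $(3p,q)$, $(3a,b)$, and then to the pairs $(3q,p)$, $(3b,a)$. This gives the coprimality. It also shows that, up to a constant,
\[
s(3p_n,q_n)+s(3q_n,p_n)=\frac{q_n^2+b^2+9e^2}{36\,b\,e\,q_n}-\frac{p_n^2+a^2+9e^2}{36\,a\,e\,p_n}.
\]
The right side is bounded, because $q_n/b-p_n/a$ is constant. By \eqref{eq:tau},
\[
\Psi(p,q)=1-\frac pq-\frac qp-\frac1{9pq}+4\bigl(s(3p,q)+s(3q,p)+s(pq,3)\bigr).
\]
The sum $s(p_nq_n,3)$ does not depend on $n$. So $\Psi(p_n,q_n)$ is a bounded rational function of $n$. Its values lie in $\frac19\Z$, so it is constant.
\end{proof}

We need many pairs with the same $\Psi$ and the same product $(p+14)(q+14)$. We find them by moving along the two rulings of the quadric surface $(p+14)(q+14)=y(y+c)$, for a suitable constant $c$.

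\begin{prop}\label{prop:mult}
For all $j$ and all $n\ge1$, there are Sasaki--Einstein links $M_{g_1},\dots,M_{g_n}\cong\Sigma_j$ with the same $\xi$ and pairwise different $\bar\nu$. The common value of $\xi$ can be taken arbitrarily negative.
\end{prop}

\begin{proof}
Choose $k\ge1$ with $3k\equiv j\bmod28$. By \eqref{eq:shift} we have $\tau(2,3,6k-1)=8k$, so the link of $(3,3,3,2,6k-1)$ is $\Sigma_j$. Put $c=6k-3$ and $\Psi_0=\Psi(2,6k-1)$.

Let $y$ be a large integer with $y\equiv16\bmod84c$. Lemma \ref{lem:Psi} with $(a,b)=(1,1)$ gives
\[
\Psi(y-14,y+c-14)=\Psi_0 .
\]
Both $y$ and $y+c$ are prime to $3$. So we can apply the lemma again at this pair, with $(a,b)=(y^2,(y+c)^2)$ and
\[
e=e(y)=c\bigl(y(y+c)-14(2y+c)\bigr)>0 .
\]
We conclude that $\Psi(p,q)=\Psi_0$ whenever
\begin{equation}\label{eq:ruling}
p+14=y+ty^2,\qquad q+14=(y+c)+t(y+c)^2,
\end{equation}
where $t$ is a non-negative multiple of $3e(y)$.

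Let $R(y)=84\,y(y+c)\,e(y)$. This is a polynomial whose coefficients are integers divisible by $84c$. Start with a large $y_1\equiv16\bmod84c$, and define $y_{i+1}=y_i+R(y_i)$. Then all $y_i$ are $16$ modulo $84c$, and $R(y_i)$ divides $R(y_{i+1})$. Hence $R(y_i)$ divides $y_n-y_i$ for $i\le n$. We may therefore put $y=y_i$ and $t=(y_n-y_i)/(y_i(y_i+c))$ in \eqref{eq:ruling}. This gives pairs $(p_i,q_i)$, $1\le i\le n$, with $\Psi(p_i,q_i)=\Psi_0$ and
\[
p_i+14=\frac{y_i}{y_i+c}\,(y_n+c),\qquad q_i+14=\frac{y_i+c}{y_i}\,y_n .
\]
Let $g_i=(3,3,3,p_i,q_i)$. We have $p_i+14\geq y_1$ and
\[
1<\frac{q_i+14}{p_i+14}<\Bigl(1+\frac c{y_1}\Bigr)^2 .
\]
So for large $y_1$ we get $p_i<q_i<3p_i$, and all the links are Sasaki--Einstein.

The product $(p_i+14)(q_i+14)=y_n(y_n+c)$ does not depend on $i$. By \eqref{eq:333}, neither does $\xi$, and $\xi\to-\infty$ as $y_1\to\infty$. Since $y_n\equiv16\bmod28$, this value of $\xi$ agrees modulo $112$ with the value at $(2,6k-1)$. Thus every $M_{g_i}$ is $\Sigma_j$.

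Finally, the smaller factor $p_i+14$ of the fixed product increases strictly with $i$. So the sums $p_i+q_i$ are pairwise different, and by \eqref{eq:333} so are the values of $\bar\nu$.
\end{proof}

\subsection{Realising homotopy classes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma=\Sigma_j$. By \eqref{eq:D} and \eqref{eq:cong}, the invariant $\xi$ identifies $\pi_0\mathcal G_2(\Sigma)$ with the odd integers congruent to $2j$ modulo $7$, and it multiplies differences by $14$. If $M_f\cong\Sigma_{-j}$, then $-\varphi_f$ is a nearly-parallel structure on $\Sigma_j$. Hence
\[
\xi(\mathcal N(\Sigma))\supset\Xi_j\cup(-\Xi_{-j}).
\]

(1) Apply Proposition \ref{prop:AP} to $j$ and to $-j$.

(2) Let $x$ be the value of $\xi$ on a given homotopy class, and let $N=14n$. If $x\equiv3\bmod4$, apply Proposition \ref{prop:dense} to $j$ and $x$. If $x\equiv1\bmod4$, apply it to $-j$ and $-x$. In both cases $\xi(\mathcal N(\Sigma))$ contains infinitely many integers congruent to $x$ modulo $14n$.

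(3) Put $N=14\cdot10512$, and let $x_j$ be as in Proposition \ref{prop:AP}. If $d$ is even, then $x_j+14d$ satisfies \eqref{eq:cong}. Proposition \ref{prop:dense} provides infinitely many $x\in\Xi_j$ with
\begin{equation}\label{eq:diff}
x-14d\equiv x_j\mod N,\qquad x-14d\le x_j .
\end{equation}
For each of them, $x-14d\in\Xi_j$ by Proposition \ref{prop:AP}. So $d$ is the difference of infinitely many pairs.

Now fix any residue class of $d$ modulo $10512$. By (2), some $x\in\xi(\mathcal N(\Sigma))$ satisfies the congruence in \eqref{eq:diff}. With this $x$, the inequality holds for all large $d$ in the class. There are finitely many classes, so every large positive integer is a difference. Exchanging the two structures gives the negative ones.

(4) This is Proposition \ref{prop:mult}, because structures on $\Sigma$ with equal $\xi$ are homotopic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
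The first assertion follows from part (2) with $n=24$, together with \eqref{eq:D}. The second follows from part (4). Indeed, nearly-parallel structures have positive scalar curvature, so $\bar\nu$ is constant on the path components of their moduli space.
\end{proof}

\appendix
\section{Computations}\label{appx}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Since $m\equiv1\bmod6$, the denominators of $w_3,w_4,w_5$ divide $7m$, which is prime to $6$. The spectrum of $z_1^2+z_2^3$ consists of $\frac56$ and $\frac76$. So every eigenvalue of the monodromy of $f_m$ has order divisible by $6$. A cyclotomic polynomial of such an order takes the value $1$ at $1$. Hence the link is a homotopy sphere.

The spectrum of $f_m$ consists of the sums $\alpha+\beta$, with $\alpha$ in the spectrum of $z_1^2+z_2^3+z_3^7$ and $\beta$ in that of $z_4^{42}z_5+z_5^m$. The twelve numbers $2-\alpha$ are the fractions $c/42$ with $c\in C\cup\{-1,43\}$, where
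\[
C=\{5,11,13,17,19,23,25,29,31,37\}.
\]
There are $(w_4^{-1}-1)(w_5^{-1}-1)=41m+1$ numbers $\beta$, so $\mu=12(41m+1)$. They lie in $(0,2)$ and are symmetric about $1$. None of them equals $c/42$ with $c$ prime to $6$.

Let $N_c=\#\{\beta<c/42\}$. Then $N_{-1}=0$ and $N_{43}=41m+1-N_{41}$, so \eqref{eq:sig} gives
\begin{equation}\label{eq:app}
\frac\sigma8=41m+1-\frac12\Bigl(\sum_{c\in C}N_c-N_{41}\Bigr).
\end{equation}
By \eqref{eq:spec}, the numbers $\beta<1$ are the sums $kw_4+iw_5<1$ with $i,k\ge1$. So for $c\in C\cup\{41\}$, the number $N_c$ counts the solutions of $k(m-1)+42i<cm$ in positive integers. Substituting $u=c-k$, we find
\[
N_c=\sum_{u=0}^{c-1}\Bigl\lfloor\frac{u(m-1)+c}{42}\Bigr\rfloor
=\begin{cases}n\binom c2&\text{if }m=42n+1,\\[2pt] n\binom c2+r_c&\text{if }m=42n+7,\end{cases}
\]
where $r_c=\sum_{u=0}^{c-1}\lfloor(6u+c)/42\rfloor$. The values are:
\[
\begin{array}{c|cccccccccc|c}
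c&5&11&13&17&19&23&25&29&31&37&41\\ \hline
\binom c2&10&55&78&136&171&253&300&406&465&666&820\\
r_c&0&5&9&17&24&36&46&62&75&111&135
\end{array}
\]
Summed over $C$, the two rows give $2540$ and $385$. The bracket in \eqref{eq:app} is therefore $1720n$ for $m=42n+1$, and $1720n+250$ for $m=42n+7$. This gives $\sigma/8=862n+42$ and $\sigma/8=862n+163$, respectively. The values of $\bar\nu$ and $\xi$ follow from Lemma \ref{lem:SE} and Theorem \ref{thm:link}.
\end{proof}

\begin{thebibliography}{CGN}

\bibitem[Al]{Al} A. Aleshin, \emph{The Crowley--Nordstr\"om invariants of $G_2$-structures on Aloff--Wallach spaces}, arXiv:2604.04605.

\bibitem[Be]{Be} R. Berman, \emph{K-polystability of $\Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

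\bibitem[BGK]{BGK} C. Boyer, K. Galicki and J. Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. 162 (2005).

\bibitem[Br]{Br} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem[CRS]{CRS} O. Calvo-Andrade, L. Rodr\'iguez D\'iaz and H. S\'a Earp, \emph{Gauge theory and $G_2$-geometry on Calabi--Yau links}, Rev. Mat. Iberoam. 36 (2020).

\bibitem[CS]{CS} T. Collins and G. Sz\'ekelyhidi, \emph{Sasaki--Einstein metrics and K-stability}, Geom. Topol. 23 (2019).

\bibitem[CH]{CH} R. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi--Yau manifolds, I}, Duke Math. J. 162 (2013).

\bibitem[CGN]{CGN} D. Crowley, S. Goette and J. Nordstr\"om, \emph{An analytic invariant of $G_2$ manifolds}, Invent. Math. 239 (2025).

\bibitem[CN]{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. 19 (2015).

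\bibitem[Fu]{Fu} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Gi]{Gi} K. Girstmair, \emph{Dedekind sums with predictable signs}, Acta Arith. 83 (1998).

\bibitem[HZ]{HZ} F. Hirzebruch and D. Zagier, \emph{The Atiyah--Singer Theorem and Elementary Number Theory}, Publish or Perish, 1974.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963).

\bibitem[KS]{KS} M. Kreck and S. Stolz, \emph{Nonconnected moduli spaces of positive sectional curvature metrics}, J. Amer. Math. Soc. 6 (1993).

\bibitem[Li]{Li} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LST]{LST} Y. Liu, T. Sano and L. Tasin, \emph{Infinitely many families of Sasaki--Einstein metrics on spheres}, arXiv:2203.08468.

\bibitem[LZ]{LZ} Y. Liu and Z. Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022).

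\bibitem[Mi]{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[NW]{NW} W. Neumann and J. Wahl, \emph{Casson invariant of links of singularities}, Comment. Math. Helv. 65 (1990).

\bibitem[RG]{RG} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Math. Monographs 16, 1972.

\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).

\bibitem[Xu]{Xu} C. Xu, \emph{K-stability of Fano Varieties}, Cambridge University Press, 2025.

\bibitem[Zh]{Zh} Y. Zhou, \emph{A gluing construction for nearly K\"ahler and nearly parallel $G_2$-structures}, arXiv:2612.29430.

\end{thebibliography}

\end{document}
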